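\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dl}{\operatorname{dlog}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The local monodromy as a toric cycle]{The local monodromy as a toric cycle\\ over the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X\to S$ be a semistable degeneration of fibre dimension $d$, over a disk or over the integers of a local field, with special fibre $Y=\bigcup Y_j$ and geometric generic fibre $X_\infty$. Let $N$ be the logarithm of the local monodromy. Each power $N^i$ has a class $[N^i]\in H^{2d}(X_\infty\times X_\infty)(d-i)$, characterized by
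\begin{equation}\label{corr}
N^ix=(p_2)_*\bigl([N^i]\cup p_1^*x\bigr).
\end{equation}
Let $T$ be the special fibre of a normal crossings resolution $Z$ of $X\times_SX$, and let $\tilde T^{(m)}$ be the disjoint union of the $m$-fold intersections of its components. Writing $\rho$ for the alternating sum of the restriction maps, one has
\begin{equation}\label{gr}
\gr^W_{2(d-i)}H^{2d}(T)=
\frac{\operatorname{Ker}\bigl(\rho:H^{2(d-i)}(\tilde T^{(2i+1)})\to H^{2(d-i)}(\tilde T^{(2i+2)})\bigr)}{\operatorname{Im}\rho}.
\end{equation}
Following a suggestion of Kato, Consani \cite{C} proved that $[N]$ and $[N^2]$ are represented in \eqref{gr} by explicit algebraic cycles when $Y$ has at worst triple points. She conjectured that this description extends to all semistable singularities. Her proof lifts \eqref{corr} to the $E_1$-term of the weight spectral sequence. It uses pullbacks and pushforwards for that spectral sequence, computed chart by chart, and a partial product constructed by Bloch in an appendix. In mixed characteristic it assumes the monodromy--weight conjecture.

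Consani and Kim \cite{CK} later gave a shorter argument for Lefschetz fibrations. They also showed that, over a disk, the algebraicity of $[N]$ does not depend on the choice of $Z$. We know of no other proof for triple points.

In this paper we give a short proof of Consani's theorem, with her cycles and her coefficients (Corollary~\ref{triple}). The argument does not depend on the number of components through a point, so it proves the general statement as well (Theorem~\ref{main}): \emph{for every strictly semistable degeneration and every $i$, the class $[N^i]$ is represented in \eqref{gr}, on the resolution of \S\ref{geom}, by an algebraic cycle}
\[
\xi_i=\sum_{i+1\le |J|\le 2i+1}Y_J\times V_J .
\]
Here $Y_J=\bigcap_{j\in J}Y_j$, and $V_J$ is a cycle on the strata of a toric variety $P_J$. The monodromy--weight conjecture is not needed.

The idea is to keep track of supports. The operator $N$ acts on the complex of nearby cycles, so $[N^i]$ is supported over the diagonal of $Y\times Y$. A dimension count shows that a class with this support is determined, modulo weights $<2(d-i)$, by its restriction to the locus where at most $i+1$ components of $Y$ meet. On that locus $N^i$ is given by a classical formula. It is therefore enough to write down \emph{any} cocycle over the diagonal with the right multiplicities along the $Y_J$ with $|J|=i+1$. We never compute how a cycle acts on the weight spectral sequence, so we need neither its functoriality nor a product on it.

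Several ingredients are borrowed. The shape of $\xi_i$, a sum of diagonals corrected by exceptional cycles, is Consani's. Comparing a Picard--Lefschetz formula with a \v Cech cocycle on $T$ is the method of \cite{CK}. The resolution is of the kind used in \cite{GS} and \cite{H}. Viewing an endomorphism of a complex as a class supported on the diagonal comes from \cite[Exp.~III]{SGA5}, and the dimension count is the one familiar from semismall maps \cite[Ch.~8]{CG}. The case $i=0$ is part of T.~Saito's work on correspondences \cite{Sa}. For motivic forms of $N$ see \cite{BGV}, and also \cite[Conjecture~4.2]{KNU}, which we do not address.

Section~\ref{not} recalls what we use about nearby cycles, and \S\ref{geom} describes $Z$ over the diagonal. Classes with supports are treated in \S\ref{supp}, the theorem is proved in \S\ref{cyc}, and \S\ref{tri} makes it explicit for double and triple points.

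\section{Notations and standard facts on nearby cycles}\label{not}

We treat two settings together.
\begin{itemize}
\item[(A)] $S$ is a disk with coordinate $t$, $X\to S$ is projective, and $\Lambda=\Q$.
\item[(B)] $X\to S$ is obtained from a proper scheme over the integers of a local field by passing to the maximal unramified extension, $t$ is a uniformizer, and $\Lambda=\Q_\ell$ with $\ell$ invertible on $S$.
\end{itemize}
We assume that $X\to S$ is strictly semistable. This means that it is smooth outside $Y=Y_1\cup\dots\cup Y_n$ and that, near a point lying exactly on the $Y_j$ with $j\in K$, the space $X$ is smooth over $\{\prod_{j\in K}z_j=t\}$, with $Y_j=\{z_j=0\}$.

Cohomology has coefficients in $\Lambda$, and Tate twists are omitted from now on. Weights are those of Deligne \cite{D1}, \cite{D2}. We use them only for varieties over the residue field, with constant untwisted coefficients.

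For a nonempty set of indices we always write $J=\{j_0<\dots<j_k\}$, so that $k=|J|-1$ and $\dim Y_J=d-k$. Let $Y_{\ge k}$ be the set of points lying on at least $k+1$ components, and put $Y_J^\circ=Y_J\sm Y_{\ge k+1}$. The sheaf $\Lambda_Y$ has the \v Cech resolution with terms $\bigoplus_{|J|=k+1}\Lambda_{Y_J}$ and differential $(\rho\alpha)_J=\sum_s(-1)^s\alpha_{J\sm j_s}|_{Y_J}$. Outside $Y_{\ge k+1}$ this resolution stops in degree $k$, so the section $1$ of $\Lambda_{Y_J}$ defines a class
\[
b_J\in H^k_{Y_J^\circ}(Y).
\]

Let $\iota$ and $\jmath$ be the inclusions of $Y$ and $X\sm Y$ in $X$. Let $\Psi$ be the complex of nearby cycles, so that $H^*(Y,\Psi)=H^*(X_\infty)$. The specialization map is $\spe:\Lambda_Y\to\iota^*R\jmath_*\Lambda\to\Psi$. We use the following facts; see \cite{St}, \cite[\S2]{RZ}, \cite[\S\S3--4]{I} and \cite[\S\S1--2]{Sa}, or \cite{EK} for an account based on duality.

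\smallskip
\noindent(N1) \emph{Purity.} The dualizing complex of $Y$ is $\iota^!\Lambda[2d+2]$. On $Y_J^\circ$ the cohomology sheaves of $\Psi$ form the exterior algebra on the classes $\dl z_j$, $j\in J$, modulo their sum. They vanish in degrees $>k$, and in degree $k$ they have the basis
\[
x_J=\dl z_{j_1}\wedge\dots\wedge\dl z_{j_k}.
\]

\noindent(N2) \emph{Duality and products.} Cup product and the trace map $\tr$ identify $\Psi[2d]$ with the Verdier dual of $\Psi$. Nearby cycles commute with proper direct images, and $p_1^*\cup p_2^*$ identifies $\Psi\boxtimes\Psi$ with the nearby cycles of $X\times_SX$.

\smallskip
\noindent(N3) \emph{The highest power of $N$.} Outside $Y_{\ge k+1}$, the morphism $N^k$ is the composite
\begin{equation}\label{PL}
\Psi\longrightarrow\mathcal H^k\Psi[-k]=\bigoplus_{|J|=k+1}\Lambda_{Y_J^\circ}\,x_J\,[-k]
\xrightarrow{\ x_J\mapsto\spe b_J\ }\Psi .
\end{equation}
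Moreover, for $\alpha\in H_c^{2(d-k)}(Y_J^\circ)$,
\begin{equation}\label{res}
\tr(b_J\cup\alpha\, x_J)=\varepsilon_k\int_{Y_J^\circ}\alpha,
\qquad \varepsilon_k=(-1)^{k(k+1)/2}.
\end{equation}

Formula \eqref{PL} says that $N^k$ identifies the top graded piece of the Steenbrink or Rapoport--Zink complex with the bottom one. Formula \eqref{res} is the residue formula. Indeed, up to sign the trace is the boundary map $\Psi\to\iota^*R\jmath_*\Lambda[1]\to\iota^!\Lambda[2]$; by duality such a map is a section of $\mathcal H^0\Psi$, so this can be checked where $Y$ is smooth. The left side of \eqref{res} is therefore, up to sign, the integral of the iterated residue of $\dl t\wedge\alpha\, x_J$, and that residue is $\alpha$.

In setting (A) the signs can be read on the Milnor fibre. Transversally to $Y_J^\circ$ it is the product of a simplex and a torus, with coordinates $\lambda_s=\log|z_{j_s}|/\log|t|$ and $\phi_s=\arg(z_{j_s})/2\pi$ for $1\le s\le k$. We take $N$ to be the logarithm of the pullback by the geometric monodromy $\phi\mapsto\phi+\lambda$. Then $N^k$ sends $x_J=d\phi_1\cdots d\phi_k$ to $b_J=k!\,d\lambda_1\cdots d\lambda_k$, and $\int b_J\wedge x_J=\varepsilon_k$ for the complex orientation. In setting (B) we normalize the signs in the same way. Other conventions only multiply the cycle $\xi_i$ by a sign depending on $i$.

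\section{The fibre product over the diagonal}\label{geom}

Order the pairs $(a,b)$ of indices by putting $(1,1),\dots,(n,n)$ first and the others after them lexicographically. Let $\pi:Z\to X\times_SX$ be obtained by blowing up, in this order, the transforms of the divisors $Y_a\times Y_b$. Let $T_{ab}\subset Z$ be the transform of $Y_a\times Y_b$. We write a set of pairs as $\sigma=(J,\kappa)$, where $J$ lists the diagonal pairs $(j,j)$ and $\kappa$ consists of the other pairs. Put $T_\sigma=\bigcap_{(a,b)\in\sigma}T_{ab}$.

For $J\ne\emptyset$, consider the hypersurface
\begin{equation}\label{hyp}
\prod_{j\in J}\tilde z_j=\prod_{j\in J}\tilde w_j\qquad\text{in }(\PP^1)^J,
\end{equation}
and put $u_j=\tilde z_j/\tilde w_j$. Let $P_J$ be obtained from it by blowing up, in the same order, the transforms of the divisors $\{\tilde z_a=\tilde w_b=0\}$ with $a\ne b$. Call the resulting divisors $B_{ab}$, and set $B_{ab}=\emptyset$ if $a$ or $b$ is not in $J$. Finally put
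\[
P_{J,\kappa}=\bigcap_{(a,b)\in\kappa}B_{ab}\subset P_J,\qquad C_\sigma=Y_J\times P_{J,\kappa},
\]
with $C_\sigma=\emptyset$ if $J=\emptyset$. We denote by $e_1,\dots,e_n$ the standard basis of $\Z^n$.

\begin{lem}\label{model}
\emph{(a)} $Z\to S$ is strictly semistable, with special fibre $T=\bigcup T_{ab}$.

\emph{(b)} $P_J$ is a smooth projective toric variety of dimension $k$, with cocharacter lattice $L_J=\{v\in\Z^J:\sum v_j=0\}$. Its boundary divisors are the $B_{ab}$, with primitive vectors $v_{ab}=e_a-e_b$. For $\emptyset\ne I\subset J$, the locus $\{u_j=1\text{ for }j\notin I\}$ is $P_I$, and it meets $P_{J,\kappa}$ transversally in $P_{I,\kappa}$.

\emph{(c)} The inverse image $D\subset T$ of the diagonal of $Y\times Y$ is a union of subvarieties $Y_J\times P_J$. In particular $\dim D=d$. One has $C_\sigma\subset T_\sigma$, and the components $T_{jj}$ and $T_{ab}$ not indexed by $\sigma$ cut $C_\sigma$ transversally in
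\begin{equation}\label{cut}
Y_{J\cup j}\times P_{J,\kappa}\qquad\text{and}\qquad Y_J\times P_{J,\kappa\cup(a,b)}
\end{equation}
respectively. Hence $C_\sigma\cap T_\tau\subset C_\tau$ whenever $\sigma\subset\tau$.
\end{lem}

\begin{proof}
(a) Consider the models
\[
\prod_{a\in A}z_a=\prod_{b\in B}w_b,\qquad y_1\cdots y_m\prod_{a\in A}z_a=t .
\]
The components of the special fibre are the $\{y_l=0\}$ and the $\{z_a=w_b=0\}$. Locally $X\times_SX$ is smooth over such a model with $m=0$. Blow up $\{z_a=w_b=0\}$. The chart $w_b=z_aw_b'$ is a model of the same kind, in which $w_b'$ replaces $w_b$ and $z_a$ has become one of the $y_l$. The other chart is symmetric. No new component appears, and the one blown up is now of the form $\{y_l=0\}$. After the last step $A$ or $B$ is therefore empty, and the model is the product of $\{y_1\cdots y_m=t\}$ with a torus.

(b) The affine charts of \eqref{hyp} have the form $\prod_Az_a=\prod_Bw_b$, so the same computation shows that $P_J$ is smooth. The torus $\{\prod u_j=1\}$ acts on it, since the centres are invariant, and the complement of the torus is $\bigcup B_{ab}$. Along $B_{ab}$ the function $u_a$ has a simple zero, $u_b$ has a simple pole, and the other $u_j$ have order $0$. For the last assertion we may assume $I=J\sm j$. Choose $l\in I$. The action $(u_j,u_l)\mapsto(\lambda u_j,\lambda^{-1}u_l)$ identifies the open set $\{u_j\ne0,\infty\}$ of \eqref{hyp} with $\mathbf G_m\times\{u_j=1\}$, compatibly with all the centres. So its inverse image in $P_J$ is $\mathbf G_m\times P_I$.

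(c) Near a diagonal point of $Y_K^\circ\times Y_K^\circ$, use the same equations for the $Y_j$ on both factors, and call them $z_j$ and $w_j$. The blow-ups with $a=b$ substitute $z_j=y_j\tilde z_j$, $w_j=y_j\tilde w_j$ and leave the equation \eqref{hyp} for $K$. The later blow-ups are those which define $P_K$. So locally
\[
Z=\{z_j\tilde w_j=w_j\tilde z_j\text{ for all }j\in K\}\subset(X\times_SX)\times P_K ,
\]
where $T_{jj}=\{y_j=0\}$, and $T_{ab}$ is the pullback of $B_{ab}$ for $a\neq b$. Over the diagonal these equations say that $z_j=0$ or $u_j=1$ for each $j$. By (b), this gives $D=\bigcup_{J\subset K}Y_J\times P_J$. On $Y_J\times P_J$ we have $y_j=0$ for $j\in J$, while $y_j$ is a unit times $z_j$ for $j\notin J$. This proves \eqref{cut}. Multiplying $z_j$ by a unit $g$ multiplies $u_j$ by $p_1^*g/p_2^*g$, which equals $1$ over the diagonal. So the local embeddings of $Y_J\times P_J$ agree on a dense open set, and they glue.
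\end{proof}

\section{The monodromy operator as a class with supports}\label{supp}

Let $U\subset Y$ be a locally closed union of strata $Y_J^\circ$, and let $D_U\subset D$ be the part of $D$ over $U$. Put
\[
H_U=H^{2d}_{D_U}(T),\qquad E_U=H^{2d}_c(U,\Psi\otimes\Psi)^\vee .
\]
Let $\Psi_Z$ be the complex of nearby cycles of $Z$. By (N2) and proper base change,
\begin{equation}\label{dual}
H^q_{D_U}(T,\Psi_Z)=H_c^{4d-q}(D_U,\Psi_Z)^\vee=H_c^{4d-q}(U,\Psi\otimes\Psi)^\vee .
\end{equation}
So specialization gives a map $\spe:H_U\to E_U$. It is compatible with restriction to open subsets of $U$ and with the inclusion of closed ones.

The stratum $Y_J^\circ$ has dimension $d-k$, and on it $\Psi\otimes\Psi$ lives in degrees $\le2k$. This has two consequences. First, the group \eqref{dual} vanishes for $q<2d$. Second, the elements of $H_c^{2d}(Y_J^\circ,\Psi\otimes\Psi)$ are exactly the $\alpha\,x_J\otimes x_J$ with $\alpha\in H_c^{2(d-k)}(Y_J^\circ)$. We define
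\[
\theta_J\in E_{Y_J^\circ},\qquad\theta_J(\alpha\,x_J\otimes x_J)=\int_{Y_J^\circ}\alpha .
\]
The pieces of $\theta_J$ on the connected components of $Y_J^\circ$ form a basis of $E_{Y_J^\circ}$.

\begin{lem}\label{inv}
The map $\spe:H_U\to E_U$ is injective, and its image is the space of monodromy invariants.
\end{lem}

\begin{proof}
Here $\iota$ and $\jmath$ refer to $Z$. By (N1), the group $H^q_{D_U}(T,\iota^!\Lambda)$ is dual to $H_c^{4d+2-q}(D_U)$. It vanishes for $q\le2d+1$, because $\dim D=d$. Hence $H_U=H^{2d}_{D_U}(T,\iota^*R\jmath_*\Lambda)$. By the Wang sequence, this group surjects onto the invariants in $E_U$. The kernel is a quotient of $H^{2d-1}_{D_U}(T,\Psi_Z)=0$.
\end{proof}

The functional $\tr\circ\cup\circ(N^i\otimes1)\in E_Y$ is invariant, so it equals $\spe\nu_i$ for a unique class
\[
\nu_i\in H_Y=H^{2d}_D(T).
\]
After forgetting supports, $\spe\nu_i$ pairs with $p_1^*x\cup p_2^*y$ to give $\tr(N^ix\cup y)$. Thus \emph{$\nu_i$ specializes to $[N^i]$}. Formulas \eqref{PL} and \eqref{res} give
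\begin{equation}\label{generic}
\spe\nu_i=\varepsilon_i\sum_{|J|=i+1}\theta_J\qquad\text{over }Y\sm Y_{\ge i+1}.
\end{equation}

We now find cycles which specialize to the $\theta_J$. Write $v_\kappa$ for the ordered wedge product of the $v_{ab}$ with $(a,b)\in\kappa$, and put
\[
\omega_J=(e_{j_1}-e_{j_0})\wedge\dots\wedge(e_{j_k}-e_{j_0}).
\]
Suppose that $P_{J,\kappa}$ is a point. Then $|\kappa|=k$ and $v_\kappa=\delta_\kappa\,\omega_J$ with $\delta_\kappa=\pm1$. Let $\sigma=(J,\kappa)$. The subvariety $C_\sigma^\circ=Y_J^\circ\times P_{J,\kappa}$ has codimension $d-k$ in $T_\sigma$, and by \eqref{cut} it lies in $T_\sigma^\circ$. Using the notation of \S\ref{not} for $Z$, we obtain a class
\[
\beta_\sigma=b_\sigma\cup[C_\sigma^\circ]\in H_{Y_J^\circ}
\]
of weight $2(d-k)$. It is the class of the \v Cech cocycle $[C_\sigma^\circ]$ on $\tilde T^{(2k+1)}$.

\begin{lem}\label{point}
One has $\spe\beta_\sigma=\delta_\kappa\,\theta_J$.
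\end{lem}

\begin{proof}
Near $C_\sigma^\circ$ the components of $T$ have equations $y_j$ for $j\in J$, and $q_1,\dots,q_k$ for the pairs in $\kappa$. Up to units, $z_j/y_j$ and $u_j=z_j/w_j$ are monomials in the $q_s$. The exponents of $u_j$ are the $j$-th coordinates of the vectors $v_{ab}$, $(a,b)\in\kappa$. Hence, in the exterior algebra on the $\dl y_j$ and $\dl q_s$,
\begin{align*}
\dl t\wedge p_1^*x_J\wedge p_2^*x_J
&=\bigwedge_{j\in J}\dl z_j\wedge\bigwedge_{s=1}^k(-\dl u_{j_s})\\
&=(-1)^k\delta_\kappa\bigwedge_{j\in J}\dl y_j\wedge\bigwedge_{s=1}^k\dl q_s .
\end{align*}
This says that $p_1^*x_J\cup p_2^*x_J=(-1)^k\delta_\kappa\,x_\sigma$. By \eqref{res} for $Z$, the value of $\spe\beta_\sigma$ on $\alpha\,x_J\otimes x_J$ is $\varepsilon_{2k}(-1)^k\delta_\kappa\int\alpha$. Finally $\varepsilon_{2k}=(-1)^k$.
\end{proof}

\begin{prop}\label{crit}
Let $\eta\in H_Y$ satisfy $\spe\eta=\varepsilon_i\sum_{|J|=i+1}\theta_J$ over $Y\sm Y_{\ge i+1}$. Then $\nu_i-\eta$ has weights $<2(d-i)$.
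\end{prop}

\begin{proof}
By \eqref{generic} and Lemma~\ref{inv}, the class $\nu_i-\eta$ vanishes over $Y\sm Y_{\ge i+1}$. So it comes from $H_{Y_{\ge i+1}}$. By Lemmas~\ref{inv} and~\ref{point}, each $H_{Y_J^\circ}$ is spanned by the pieces of a class $\beta_\sigma$ on the connected components of $Y_J^\circ$. It is therefore pure of weight $2(d-k)$. The exact sequences
\[
H_{Y_{\ge k+1}}\longrightarrow H_{Y_{\ge k}}\longrightarrow\bigoplus_{|J|=k+1}H_{Y_J^\circ}
\]
now show, by descending induction, that $H_{Y_{\ge k}}$ has weights $\le2(d-k)$.
\end{proof}

\section{Semistable degenerations with points of any multiplicity}\label{cyc}

Fix $i\ge0$. We look for an algebraic cocycle to which Proposition~\ref{crit} applies. By Lemma~\ref{model}(c), this is a question about the toric varieties $P_J$ alone. Put
\[
A_J^r=\bigoplus_{|\kappa|=r}CH_{i-r}(P_{J,\kappa})\otimes\Q .
\]
These groups vanish unless $0\le r\le i$. They form a complex under the alternating sum $\rho$ of the restriction maps. Define $\mu:A_J^i\to\bigwedge^iL_J\otimes\Q$ by sending a point of $P_{J,\kappa}$ to $v_\kappa$. By Lemma~\ref{model}(b), the inclusions $P_I\subset P_J$ induce maps $A_I^r\to A_J^r$ which commute with $\rho$ and $\mu$. We omit these maps from the notation. The next lemma is a form of the well-known weight spectral sequence of a torus.

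\begin{lem}\label{exact}
For $k\ge i$ the sequence
\[
0\to A_J^0\xrightarrow{\rho}\cdots\xrightarrow{\rho}A_J^i\xrightarrow{\mu}\textstyle\bigwedge^iL_J\otimes\Q\to0
\]
is exact.
\end{lem}

\begin{proof}
The Chow groups of a smooth projective toric variety, tensored with $\Lambda$, are its cohomology groups \cite[\S10]{Da}. So $A_J^r\otimes\Lambda=\bigoplus H^{2(k-i)}(P_{J,\kappa})$, and the $r$-th cohomology of this complex is $\gr^W_{2(k-i)}H_c^{2(k-i)+r}(\mathbf G_m^k)$. The group $H_c^{k+s}(\mathbf G_m^k)$ is pure of weight $2s$ and has dimension $\binom ks$. Hence $A_J^\bullet$ has cohomology only in degree $i$, of dimension $\binom ki$.

The map $\mu$ is onto, because the vectors of one maximal cone form a basis of $L_J$. Its target has dimension $\binom ki$, so it remains to see that $\mu\rho=0$. For a curve $V\subset P_{J,\kappa}$ with $|\kappa|=i-1$ we have
\[
\mu\rho V=\Bigl(\sum_{a\ne b}(V\cdot B_{ab})\,v_{ab}\Bigr)\wedge v_\kappa .
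\]
The $j$-th coordinate of the sum is $V\cdot\operatorname{div}(u_j)=0$.
\end{proof}

Consider families of cycles $V_J\in A_J^{2i-k}$, indexed by the $J$ with $Y_J\ne\emptyset$, and put $V_\emptyset=0$. Necessarily $V_J=0$ unless $i\le k\le2i$. We impose the equations
\begin{align}
\mu V_J&=\varepsilon_i\,\omega_J&&\text{for }k=i,\label{norm}\\
\rho V_J&=(-1)^k\sum_{s=0}^k(-1)^sV_{J\sm j_s}&&\text{for }k>i.\label{rec}
\end{align}
For $k\le i$ both sides of \eqref{rec} are zero.

\begin{lem}\label{solve}
These equations have a solution. More precisely, every solution for the sets $J$ up to a given size extends to all $J$.
\end{lem}

\begin{proof}
Equation \eqref{norm} can be solved because $\mu$ is onto. Let $k>i$, and let $R_J\in A_J^{2i-k+1}$ be the sum in \eqref{rec}. If $k=i+1$, then $\mu R_J=\varepsilon_i\sum(-1)^s\omega_{J\sm j_s}$. This vanishes, since the sum is $\partial\partial(e_{j_0}\wedge\dots\wedge e_{j_k})$ for the Koszul differential with $\partial e_j=1$. If $k>i+1$, then $\rho R_J=\pm\sum(-1)^sR_{J\sm j_s}=0$. In both cases $R_J\in\rho A_J^{2i-k}$ by Lemma~\ref{exact}.
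\end{proof}

\begin{thm}\label{main}
Let $X\to S$ be strictly semistable, in setting \emph{(A)} or \emph{(B)}. Let $(V_J)$ be any solution of \eqref{norm} and \eqref{rec}, and let
\[
\xi_i=\sum_JY_J\times V_J\in CH^{d-i}(\tilde T^{(2i+1)})\otimes\Q ,
\]
where the $\kappa$-component of $Y_J\times V_J$ is placed on $T_{(J,\kappa)}$. Then $\rho\,\xi_i=0$, and $\xi_i$ represents $[N^i]$. That is, there is a class in $W_{2(d-i)}H^{2d}(T)$ which specializes to $[N^i]$ and whose image in \eqref{gr} is the class of $\xi_i$.
\end{thm}

\begin{proof}
By \eqref{cut}, the component of $\rho\,\xi_i$ at $\sigma=(J,\kappa)$ is the $\kappa$-component of
\[
Y_J\times\Bigl(\sum_s(-1)^sV_{J\sm j_s}+(-1)^{k+1}\rho V_J\Bigr).
\]
By \eqref{rec} this is zero, already in the Chow group of $C_\sigma$.

Take the \v Cech double complex which computes $H^*_D(T)$, formed with Godement resolutions on the $T_\sigma$. Since $C_\sigma\cap T_\tau\subset C_\tau$, the sections supported on the $C_\sigma$ form a subcomplex. Its spectral sequence is that of the pair $(T_\bullet,T_\bullet\sm C_\bullet)$ of semisimplicial varieties, so it respects weights. It begins with
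\[
E_1^{m,q}=\bigoplus_{|\sigma|=m+1}H^q_{C_\sigma}(T_\sigma).
\]
This group is pure of weight $q$, because $C_\sigma$ and $T_\sigma$ are smooth and proper. So the spectral sequence degenerates at $E_2$. Hence $\xi_i\in E_1^{2i,2(d-i)}$ is the first term of a total cocycle lying in the columns $m\ge2i$. Let $\eta\in H_Y$ be the class of this cocycle. Its image in $H^{2d}(T)$ lies in $W_{2(d-i)}$ and reduces to $\xi_i$ in \eqref{gr}.

Now remove the part of $D$ over $Y_{\ge i+1}$. A support $C_\sigma$ which remains has $|\kappa|\le k\le i$, and it lies in the column $k+|\kappa|$. In the columns $m\ge2i$ this leaves only the case $|\kappa|=k=i$. For $k=i$ write $V_J=\sum_\kappa c_{J,\kappa}[P_{J,\kappa}]$. Then $\eta$ restricts to $\sum c_{J,\kappa}\beta_{(J,\kappa)}$. Equation \eqref{norm} says that $\sum_\kappa c_{J,\kappa}\delta_\kappa=\varepsilon_i$. So Lemma~\ref{point} gives $\spe\eta=\varepsilon_i\sum\theta_J$ over $Y\sm Y_{\ge i+1}$. By Proposition~\ref{crit}, the classes $\nu_i$ and $\eta$ agree modulo weights $<2(d-i)$. The image of $\nu_i$ in $H^{2d}(T)$ is therefore the required class.
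\end{proof}

\section{Semistable degenerations with double and triple points}\label{tri}

We now write out \eqref{norm} and \eqref{rec} for $|J|\le3$. In this range the hypersurface \eqref{hyp} is already smooth. So, near the diagonal, $Z$ is obtained by blowing up the $Y_j\times Y_j$ only, and it is the model of \cite[\S5]{C}.

For $J=\{a,b\}$, the variety $P_J$ is a line with two marked points $B_{ab}$ and $B_{ba}$. They give copies $\Delta_{ab}=Y_J\times B_{ab}$ and $\Delta_{ba}=Y_J\times B_{ba}$ of the diagonal of $Y_J$ in $\tilde T^{(3)}$.

For $|J|=3$ we rename the indices $1<2<3$. The map $(u_1,u_2)$ presents $P_J$ as the blow-up of $\PP^1\times\PP^1$ at $(\infty,0)$ and $(0,\infty)$. Let $E_1$ and $E_2$ be the exceptional curves over these points, and let $F_j$ be the class of a fibre of $u_j$. The zeros and poles of $u_1$ and $u_2$ give
\begin{equation}\label{hex}
\begin{aligned}
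B_{12}&=E_2,& B_{13}&=F_1-E_2,& B_{21}&=E_1,\\
B_{23}&=F_2-E_1,& B_{31}&=F_1-E_1,& B_{32}&=F_2-E_2 .
\end{aligned}
\end{equation}
Number these six curves $1,\dots,6$ in the order listed. They form a hexagon, in which the curves $p<q$ meet for $pq=12,16,24,34,35,56$. Let $\Theta_{pq}\subset\tilde T^{(5)}$ be the product of $Y_J$ with the corresponding point.

\begin{cor}[{Consani \cite[Theorem~5.3]{C}}]\label{triple}
Suppose that $Y$ has at worst triple points, and let $d$ be arbitrary. Then $[N]$ is represented by every cycle
\[
\sum_{a\ne b}c_{ab}\,\Delta_{ab}+\sum_{|J|=3}Y_J\times\Gamma_J
\]
which satisfies the following conditions. One has $c_{ab}-c_{ba}=1$ for $a<b$. For each triple $J$ one has $\Gamma_J=xF_1+yF_2+zE_1+wE_2$ with $w=z-1$ and
\begin{align*}
c_{12}&=-w,& c_{13}&=-(y+w),& c_{21}&=-z,\\
c_{23}&=x+z,& c_{31}&=-(y+z),& c_{32}&=x+w .
\end{align*}
The class $[N^2]$ is represented by every sum, over the triples $J$, of cycles $\sum b_{pq}\Theta_{pq}$ with
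\[
-b_{12}+b_{16}-b_{24}+b_{34}-b_{35}-b_{56}=1 .
\]
Such cycles exist.
\end{cor}

\begin{proof}
Note that $\varepsilon_1=\varepsilon_2=-1$. For $i=1$, equation \eqref{norm} reads $(c_{ab}-c_{ba})(e_a-e_b)=e_a-e_b$. Equation \eqref{rec} reads $\rho\Gamma_J=V_{\{2,3\}}-V_{\{1,3\}}+V_{\{1,2\}}$. It says that $\Gamma_J\cdot B_{ab}=-c_{ab}$ if $\{a,b\}=\{1,3\}$, and that $\Gamma_J\cdot B_{ab}=c_{ab}$ otherwise. The only nonzero intersection numbers among $F_1,F_2,E_1,E_2$ are $F_1\cdot F_2=1$ and $E_1^2=E_2^2=-1$. With \eqref{hex} this gives the six relations, and then $c_{ab}-c_{ba}=1$ becomes $z-w=1$.

For $i=2$, the wedge product of the vectors of the curves $p$ and $q$ is $\omega_J$ for $pq=12,24,35,56$, and it is $-\omega_J$ for $pq=16,34$. So \eqref{norm} is the stated equation. Now apply Lemma~\ref{solve} and Theorem~\ref{main}.
\end{proof}

In \cite{C} the components $T_{ab}$ corresponding to \eqref{hex} are called $T_1,\dots,T_6$, and $T_{11},T_{22},T_{33}$ are called $T_7,T_8,T_9$. The coefficients $a_{178}$, $a_{279}$, $a_{378}$, $a_{489}$, $a_{579}$, $a_{689}$ there are our six $c_{ab}$ in the order displayed, and $b_{pq789}$ is our $b_{pq}$. On each stratum concerned the two orderings differ by an even permutation, so the formulas agree.

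\begin{rem}
The choice $c_{ab}=1$, $c_{ba}=0$ for $a<b$ gives $\Gamma_J=F_1-E_2=B_{13}$. By Lemma~\ref{solve}, the equations with $k>2$ hold automatically when $i=1$. So for \emph{every} strictly semistable degeneration, $[N]$ is represented by
\[
\xi_1=\sum_{a<b}Y_{\{a,b\}}\times B_{ab}+\sum_{a<b<c}Y_{\{a,b,c\}}\times B_{ac}.
\]
Together with \cite[Theorem~1.1]{CK}, this proves Kato's conjecture \cite[Conjecture~1]{CK} for such degenerations, on every normal crossings model. We have not considered degenerations with $Y$ non-reduced.
\end{rem}

\begin{rem}
Theorem~\ref{main} passes to any strict normal crossings model $Z'$ dominating $Z$. For each component of its special fibre, choose a component of $T$ containing the image. This gives a map of \v Cech complexes, along which one pulls back $\xi_i$.

For a double point of a curve, let $Z'$ be the blow-up of the singular point of $X\times_SX$, with its components numbered as in \cite[Lemma~4.1]{C}. Send the exceptional component to $T_{22}$. Then $\Delta_{12}$ pulls back to $-1_{T_{125}}$. Modulo $\operatorname{Im}\rho$, this gives all cycles with $-a_{125}+a_{135}-a_{245}+a_{345}=1$. After renumbering, that is the first relation of \cite[Remark~4.3]{C}. In \cite[Theorem~4.2]{C} the relation for the same model is printed with an extra factor $2$ on the left; our normalization is the one of the Remark.
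\end{rem}

\end{document}
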